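\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\newtheorem{Thm}[subsubsection]{Theorem}
\newtheorem{Prop}[subsubsection]{Proposition}
\newtheorem{Lem}[subsubsection]{Lemma}
\newtheorem{Cor}[subsubsection]{Corollary}
\newtheorem{Def}[subsubsection]{Definition}
\newtheorem{Rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\OO{\mathcal{O}}
\def\JJ{\mathcal{J}}
\def\Mbar{\overline{\mathcal{M}}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Enumerativity for Grassmannians]{Rational Tails, Special Bundles and
enumerative Gromov-Witten Invariants of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Vafa--Intriligator formula gives the virtual number of maps of degree $d$
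from a fixed curve of genus $g$ to a Grassmannian $G(r,N)$, subject to Schubert
conditions. It is known to count actual maps for sufficiently large $d$. We
determine how large $d$ has to be. On any curve of genus $g\ge1$, all the
invariants of degree $d$ are enumerative if and only if $d>g\,r(N-r)$.

For point conditions, that is, for Tevelev degrees, the range is usually much
wider. When $N\ge 4r-2$ and $g\ge r/2$ we find it exactly, and it does not
depend on the curve. When $2r\le N\le 4r$ we find, to within eight, the number
of points that guarantees enumerativity on every curve of genus $g$. The proofs
rest on a Martens-type dimension bound for maps to Grassmannians.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction: counting maps from a fixed curve}

\subsection{Schubert problems}
We work over $\C$. Let $C$ be a smooth connected projective curve of genus
$g\ge1$, with canonical bundle $K$. Let $G=G(r,N)$ be the Grassmannian of
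$r$-dimensional subspaces of $\C^N$. Put $s=N-r$. By duality we may and will
assume that
$$1\le r\le s.$$
A map $f\colon C\to G$ is the same as an exact sequence of vector bundles
$$0\to S\to\OO_C^N\to Q\to0 ,$$
and its degree is that of $V:=S^\vee$. The scheme $\Mor_d(C,G)$ of maps of
degree $d$ has expected dimension
$$v(d):=\chi(V\otimes Q)=Nd-rs(g-1).$$

A \emph{Schubert problem of degree $d\ge1$} on $C$ consists of distinct points
$p_1,\dots,p_n\in C$ and general translates $\Omega_1,\dots,\Omega_n\subset G$ of
Schubert varieties, with $\sum_i\codim\Omega_i=v(d)$. One asks for the number of
maps of degree $d$ such that $f(p_i)\in\Omega_i$ for all $i$. If every $\Omega_i$
is a point, so that
\begin{equation}\label{eq:tev}
Nd=rs(n+g-1),
\end{equation}
we speak of a \emph{Tevelev problem}. Neither $C$ nor the points $p_i$ are
assumed to be general.

\subsection{Virtual and actual counts}\label{sect:virtual}
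Consider the fiber of the forgetful morphism $\Mbar_{g,n}(G,d)\to\Mbar_{g,n}$
over $(C,p_1,\dots,p_n)$. A point of it consists of a map $f\colon C\to G$ of
some degree $m\le d$, which we call its \emph{main component}, together with
trees of rational curves of total degree $d-m$ attached to $C$. The $i$-th
marking is either $p_i$ or a point of a tree attached at $p_i$. The
\emph{solutions} of a Schubert problem are the points of the closed substack
where the $i$-th marking is sent to $\Omega_i$ for all $i$.

Their virtual number is a Gromov-Witten invariant. It is the coefficient of
$q^d[\mathrm{pt}]$ in the quantum product
$$[\Omega_1]*\dots*[\Omega_n]*\mathsf E^{*g},\qquad
\mathsf E=\sum_\mu\sigma_\mu*\sigma_{\mu^\vee},$$
where $\sigma_\mu$ and $\sigma_{\mu^\vee}$ are dual Schubert classes. The
Vafa--Intriligator formula evaluates it as a sum over roots of unity; see
\cite{ST}, \cite{MO}, \cite{BP}.

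\begin{Def}
A Schubert problem is \emph{enumerative} if its solutions form a finite reduced
scheme, and each of them is a map $f$ with domain $C$ and $H^1(C,f^*T_G)=0$.
\end{Def}

In this case the number of maps equals the invariant. Whenever we assert that a
problem is not enumerative, we will exhibit a solution with reducible domain.

\subsection{The enumerativity problem}
Counts of this kind were introduced by Bertram, Daskalopoulos and Wentworth
\cite{BDW} and by Bertram \cite{Be}, using Quot schemes. These authors showed
that for $d\gg0$ the Quot scheme is irreducible of the expected dimension, and
that intersection numbers of special Schubert classes on it count maps. Popa and
Roth \cite{PR} extended the irreducibility theorem to arbitrary bundles. Lian and
Pandharipande \cite{LP} studied the question of when virtual Tevelev degrees are
enumerative. They proved that this holds in large degree for all homogeneous
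spaces. The general estimate $h^1(f^*T_G)\le g\dim G$ that is available for such
targets leads to a number of points of order $g\,rs$.

For projective space $\P^s$ the exact range is known. The Tevelev degree of a
general curve has its virtual value $(s+1)^g$ for $d\ge sg+s$, and the
corrections in smaller degrees have been computed: see \cite{CPS}, \cite{FL} and
\cite{Li}. To my knowledge the exact range has not been found for Grassmannians
with $r\ge2$. One difficulty is that Brill--Noether loci in higher rank need not
have the expected dimension, even on a general curve.

\subsection{Results}
The first theorem treats all Schubert conditions at once.

\begin{Thm}\label{thm:all}
Let $d\ge1$ and $v(d)\ge0$. Every Schubert problem of degree $d$ on $C$ is
enumerative if and only if
$$d>g\,r(N-r).$$
\end{Thm}

For point conditions there are two regimes. In the first, the answer is the same
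for all curves of a given genus.

\begin{Thm}\label{thm:tev}
Let $N\ge4r-2$. A Tevelev problem of degree $d$ with $n$ points is enumerative if
\begin{equation}\label{eq:crit}
(rn-d)(N-2r+1)>r(N-r).
\end{equation}
The converse holds whenever $g(N-2r+1)\ge(r-1)^2$, in particular if $g\ge r/2$
or $N\ge r^2$. If $N>r^2$, then \eqref{eq:crit} is equivalent to $d>(N-r)g$.
\end{Thm}

For example, a Tevelev problem for $G(2,N)$ with $N\ge6$ is enumerative exactly
when $d>(N-2)g$. For $r=1$ we recover the range for projective space. In the
second regime the worst curves are the hyperelliptic ones.

\begin{Thm}\label{thm:square}
Let $2r\le N\le4r$, and put
$$c=\min_{1\le j\le r}\,(rs-Nj+2j^2),\qquad \alpha=rs/c,$$
the minimum being taken over integers.

(i) If $n\ge\alpha(g-1)+8$, every Tevelev problem with $n$ points on $C$ is
enumerative.

(ii) If $n\le\alpha(g-1)$, and $C$ has a map of degree two to $\P^1$ which
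separates the $p_i$, the Tevelev problem is not enumerative.
\end{Thm}

Thus $\alpha=2$ for $G(r,2r)$ with $r$ even, and $2g+6$ points suffice, however
large $r$ is.

Two questions are left open. For $N<4r-2$, we do not determine the range for a
general curve, which may be wider than the one in theorem \ref{thm:square}. Nor
do we compute the number of maps outside the enumerative range.

\subsection{Plan of this paper}
In \S\ref{sect:special} we stratify the space of maps by the part of $V$ that
carries its first cohomology, and we bound the dimension of each stratum. The
model is Martens' theorem \cite{Ma}, with its proof by the Petri map and Hopf's
lemma (see \cite[Chapter IV, \S5]{ACGH}). Multiplication of sections was used for
Clifford-type bounds in higher rank by Re \cite{Re}. The bound also gives an
effective form of the irreducibility theorem of \cite{BDW}.

In \S\ref{sect:tails} we contract the rational tails and keep only their degrees.
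As in \cite{Be} and \cite{LP}, a solution then becomes a map of smaller degree
satisfying weaker conditions. This gives theorem \ref{thm:all}.

Section \ref{sect:points} treats point conditions. A second inequality enters
there, because the special part of $V$ defines a map to a smaller Grassmannian,
and this map inherits incidence conditions of its own.

\section{Dimension of spaces of special maps}\label{sect:special}

\subsection{The stratification}
Let $f\in\Mor_m(C,G)$. We call $f$ \emph{special} if $H^1(V)\ne0$. Since
$V\otimes Q$ is a quotient of $V^{\oplus N}$, a non-special map has
$H^1(f^*T_G)=0$. Hence the non-special maps form a smooth open subscheme of
$\Mor_m(C,G)$, of dimension $v(m)$ unless it is empty.

For a special map, let $J$ be the image of the evaluation homomorphism
$$V\to\Hom(V,K)^\vee\otimes K .$$
It is a non-zero vector bundle and a quotient of $\OO^N$. Let $\rho$ be its rank
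and $t\ge0$ its degree. We call $(\rho,t)$ the \emph{type} of $f$. The subbundle
$J^\vee\subset S$ defines a map
$$f'\colon C\to G(\rho,N),\qquad f'(p)\subset f(p)\ \text{ for all }p\in C.$$
Let $Z_m(\rho,t)\subset\Mor_m(C,G)$ be the set of special maps of type
$(\rho,t)$, and let $Z'_m(\rho,t)\subset\Mor_t(C,G(\rho,N))$ be the set of the
corresponding maps $f'$. These sets are constructible, and for each $m$ only
finitely many types occur.

\begin{Prop}\label{prop:dim}
On any curve $C$, the non-empty strata satisfy
\begin{align}
\dim Z_m(\rho,t)&\le v(m)+\rho\,(sg+r-\rho-m)-\frac{s-r}2\,t,\label{eq:Z}\\
\dim Z'_m(\rho,t)&\le\rho(N-\rho)+\frac N2\,t.\label{eq:Zprime}
\end{align}
\end{Prop}

\begin{Cor}\label{cor:quot}
Let $d\ge sg+r$. Then $\Mor_d(C,G)$ is irreducible and generically smooth of
dimension $v(d)$. The same holds for the Quot scheme of subsheaves of $\OO_C^N$
of degree $-d$ and rank $r$, and for that of subsheaves of degree $-d$ and
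rank $s$.
\end{Cor}

\subsection{Proofs of the dimension bounds}

\subsubsection{Multiplication of sections}\label{sect:mult}
Let $E,F$ be vector bundles of rank $\rho$ on $C$, and let $A\subset H^0(E)$ and
$B\subset H^0(F)$ be subspaces which generate them generically. We claim that the
image of $A\otimes B\to H^0(E\otimes F)$ has dimension at least
\begin{equation}\label{eq:mult}
\rho\,(\dim A+\dim B-\rho).
\end{equation}

Choose generically independent sections $a_1,\dots,a_\rho\in A$, and let
$E_i\subset E$ be the saturation of the span of the first $i$ of them. Let $A_i$
be the image of $A\cap H^0(E_i)$ in $H^0(E_i/E_{i-1})$. Then $A_i\ne0$, because it
contains the image of $a_i$, and $\sum_i\dim A_i=\dim A$. Define $F_j$ and $B_j$
in the same way.

The subbundles $E_{i-1}\otimes F+E_i\otimes F_j$, in lexicographic order, filter
$E\otimes F$. The successive quotients are the line bundles
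$(E_i/E_{i-1})\otimes(F_j/F_{j-1})$. In the induced filtration on the image of
$A\otimes B$, the $(i,j)$-th graded piece contains the span of the products
$A_iB_j$. By Hopf's lemma this span has dimension at least
$\dim A_i+\dim B_j-1$, as one also sees by comparing vanishing orders at a point.
Summing over $i$ and $j$ gives \eqref{eq:mult}.

\subsubsection{Moduli of the special part}
Let $f$ have type $(\rho,t)$, and put $k=h^1(V)$ and $a=h^0(J)$. After
subdividing the strata we may assume that $k$ is fixed. Every homomorphism
$V\to K$ factors through $J$, so $h^1(J)=k$ and
\begin{equation}\label{eq:RR}
a-k=t-\rho(g-1).
\end{equation}
The bundle $J$ is globally generated and embeds in $K^{\oplus k}$. Hence
$J^\vee\otimes K$ is generically generated, and all Harder--Narasimhan slopes of
$J$ lie in $[0,2g-2]$.

We use Clifford's theorem for vector bundles \cite[Theorem 2.1]{BGN}: a
semistable bundle $E$ of slope in $[0,2g-2]$ satisfies
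$h^0(E)\le\frac12\deg E+\operatorname{rk}E$. (For $g=1$ this is the elementary
bound $h^0\le\operatorname{rk}$ in slope zero.) Applying it to the
Harder--Narasimhan factors of $J$ gives
\begin{equation}\label{eq:cliff}
a\le t/2+\rho .
\end{equation}

The stack $\Bun_{\rho,t}$ of bundles of rank $\rho$ and degree $t$ is smooth of
dimension $\rho^2(g-1)$. Let $\JJ$ be the locally closed substack of bundles $J$
with $h^0(J)=a$ such that $J$ and $J^\vee\otimes K$ are generically generated. A
first-order deformation of $J$ preserves all of its sections if and only if it is
orthogonal, under Serre duality, to the image of the Petri map
$$H^0(J)\otimes H^0(J^\vee\otimes K)\to H^0(J\otimes J^\vee\otimes K).$$
By \eqref{eq:mult}, $\JJ$ therefore has codimension at least $\rho(a+k-\rho)$ at
each of its points. Using \eqref{eq:RR}, we obtain
$$\dim\JJ\le\rho^2(g-1)-\rho(a+k-\rho)=\rho(t-2a+\rho).$$

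A map $f'$ is given by a bundle in $\JJ$ together with $N$ generating sections,
and such data have no non-trivial automorphisms. Since $N\ge2\rho$, we may use
\eqref{eq:cliff} to get
\begin{equation}\label{eq:D}
\dim Z'_m(\rho,t)\le\dim\JJ+Na\le(N-2\rho)a+\rho t+\rho^2
\le\rho(N-\rho)+\frac N2\,t .
\end{equation}
This proves \eqref{eq:Zprime}.

\subsubsection{Extensions}
A map $f$ in our stratum is obtained from an extension
$$0\to U\to V\to J\to0,\qquad J\in\JJ,\quad h^1(V)=k,$$
together with $N$ generating sections of $V$. These data again have no
non-trivial automorphisms, so it suffices to bound the dimension of the stack
which they form.

The bundles $U$ form a stack of dimension $(r-\rho)^2(g-1)$. For given $U$ and
$J$, the stack of extensions has dimension
$$-\chi(J^\vee\otimes U)=rt-\rho m+\rho(r-\rho)(g-1).$$
Each of the $N$ sections varies in a space of dimension
$$h^0(V)=m-r(g-1)+k=a+(m-t)-(r-\rho)(g-1).$$
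These formulas remain valid for $\rho=r$, when $U=0$ and $t=m$. Adding up,
$$\dim Z_m(\rho,t)\le(\dim\JJ+Na)+(N-\rho)m-st-s(r-\rho)(g-1).$$
Substituting the bound \eqref{eq:D} for the first term yields \eqref{eq:Z}. This
completes the proof of proposition \ref{prop:dim}.

\subsubsection{Quot schemes}
To prove corollary \ref{cor:quot}, stratify either Quot scheme by the map defined
by the saturation of the subsheaf. For subsheaves of rank $s$ we identify
$G(s,N)$ with $G$ by duality. If this map has degree $m=d-b$, then the subsheaves
with the given saturation form a family of dimension at most $sb$.

The strata lying over non-special maps thus have dimension at most $v(d)-rb$. By
\eqref{eq:Z}, those over special maps have dimension at most
$$v(d)-(r-\rho)b+\rho(sg+r-\rho-d)<v(d).$$
Every component of the Quot scheme has dimension at least $v(d)$. Hence the
non-special maps of degree $d$ are dense. They form an open subset of a vector
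bundle over an open substack of the irreducible stack $\Bun_{r,d}$. Finally,
$\Mor_d(C,G)$ is not empty, because $d\ge g+1$ and so $C$ has a map of degree $d$
onto a line in $G$. The corollary follows.

\section{Rational tails and arbitrary Schubert conditions}\label{sect:tails}

\subsection{Contracting the tails}
For $P,P'\in G$ put $\delta(P,P')=r-\dim(P\cap P')$. This is a metric: it is the
least length of a chain of lines from $P$ to $P'$. For $0\le j\le r$, the ball of
radius $j$ is a Schubert variety of dimension $j(N-j)$ and codimension
$(r-j)(s-j)$. Consequently, for any subvariety $\Omega\subset G$ and any $j\ge0$,
\begin{equation}\label{eq:nbhd}
\codim\{P\in G\mid\delta(P,\Omega)\le j\}\ge\codim\Omega-j(N-1).
\end{equation}

\begin{Lem}\label{lem:tails}
Fix a Schubert problem of degree $d$. For a map $f\colon C\to G$ of degree $m$,
put $j_i=\delta(f(p_i),\Omega_i)$. Then $f$ is the main component of a solution
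if and only if
\begin{equation}\label{eq:tails}
m+\sum_i j_i\le d .
\end{equation}
Such a solution has reducible domain if and only if $m<d$.
\end{Lem}

We use Buch's observation on kernels of rational curves \cite{Bu}. On a smooth
rational curve of degree $b$, the bundle $S$ has at least $r-b$ trivial summands,
and they span a constant subspace of $\C^N$. So the images of any two points of
the curve are at distance at most $b$. By the triangle inequality, the tree
attached at $p_i$ has degree at least $j_i$. This gives \eqref{eq:tails}.

Conversely, attach at each $p_i$ a chain of $j_i$ lines leading to $\Omega_i$, and
use up the remaining degree by attaching lines at other points of $C$. For the
last assertion, note that a tree carries at most one marking, so by stability it
has positive degree.

\subsection{General position}\label{sect:kleiman}
We apply Kleiman's theorem \cite{Kl} to the action of $\mathrm{GL}_N^{\,n}$ on
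$G^n$. Let $Z$ be a constructible family of maps $C\to G$, and let
$Y_1,\dots,Y_n$ be general translates of closed subsets of $G$. If some $f\in Z$
satisfies $f(p_i)\in Y_i$ for all $i$, then
$$\sum_i\codim Y_i\le\dim Z.$$
The same holds for $G(\rho,N)$. For a given $d$, only finitely many strata and
finitely many tuples $(j_i)$ occur. We may therefore assume that all the
resulting inequalities hold at once.

\begin{Lem}\label{lem:nonspecial}
A Schubert problem is enumerative if none of its solutions has a special main
component.
\end{Lem}

Let $f$ be a non-special main component of degree $m$. By \eqref{eq:nbhd} and
\eqref{eq:tails},
$$v(d)-(N-1)(d-m)\le v(m)=v(d)-N(d-m),$$
so $m=d$. Thus all solutions lie in the smooth scheme of non-special maps of
degree $d$, which has dimension $v(d)$. By Kleiman's theorem in characteristic
zero, they form a finite reduced subscheme of it.

\subsection{Proof of theorem \ref{thm:all}}

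\subsubsection{Sufficiency}\label{sect:suff}
Suppose that a solution has a main component of degree $m$ and type $(\rho,t)$.
Then \eqref{eq:nbhd}, \eqref{eq:tails} and \eqref{eq:Z} give
$$v(d)-(N-1)(d-m)\le v(m)+\rho(sg+r-\rho-m),$$
that is,
\begin{equation}\label{eq:all}
d\le\rho(sg+r-\rho)-(\rho-1)m=grs-(r-\rho)(sg-\rho)-(\rho-1)m .
\end{equation}
Since $1\le\rho\le r\le sg$, we get $d\le grs$. For $d>grs$, lemma
\ref{lem:nonspecial} therefore applies.

\subsubsection{Necessity}
Given a line $\ell$ contained in a hyperplane $H$ of $\C^N$, consider the Schubert
variety
$$\{P\in G\mid\ell\subset P\subset H\}.$$
We call it a \emph{hook}. It is smooth of codimension $N-1$. Every point $P$ of
$G$ is at distance at most one from it, because $\dim(P\cap H)\ge r-1$.

Let $1\le d\le grs$ and $v(d)\ge0$. Consider a Schubert problem consisting of
$$u=\min\bigl(d,\lfloor v(d)/(N-1)\rfloor\bigr)$$
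hooks and $w=v(d)-u(N-1)$ Schubert divisors. If $u=d$, then $w=d-rs(g-1)\le rs$.
Otherwise $w\le N-2\le rs$. In both cases the $w$ ample divisors have a common
point. The constant map to this point has $\sum_i j_i\le u\le d$. By lemma
\ref{lem:tails} it is the main component of a reducible solution. This proves
theorem \ref{thm:all}.

\subsection{Complements}
At the threshold, the number of maps really differs from the invariant.

\begin{Rem}
Let $r\ge2$ and $d=grs$. For the Schubert problem consisting of $d$ hooks and one
point, the number of maps is finite and strictly smaller than the Gromov-Witten
invariant.
\end{Rem}

By \eqref{eq:all}, a special main component has $\rho=r$ and $m=0$, so it is a
constant $P$. Suppose that $P$ lies on $z$ of the hooks and is at distance $j$
from the given point. Then $j\le z$ by \eqref{eq:tails}, while
$z(N-1)\le j(N-j)$ by \ref{sect:kleiman}. Hence $z=j\le1$.

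It follows that $P$ belongs to a finite set and that every tail is a single line.
By general position, $\ell\not\subset P\not\subset H$ for each hook not
containing $P$. So $(P\cap H)+\ell$ is the only point of that hook at distance one
from $P$, and the tails are determined by $P$. The solutions with non-special
main component are finite in number by the proof of lemma \ref{lem:nonspecial}.

The scheme of solutions is therefore finite. Its dimension equals its virtual
dimension, so the invariant is its length. It contains a reducible solution,
which proves the remark.

\medskip
For the special Schubert conditions used in \cite{Be}, a smaller degree suffices.

\begin{Prop}
If $\codim\Omega_i\le s$ for all $i$ and $d\ge sg+r$, the Schubert problem is
enumerative.
\end{Prop}

A main component of degree $m=d-b$ satisfies all but at most $b$ of the
conditions. If it has type $(\rho,t)$, then \eqref{eq:Z} gives
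$$v(d)-sb\le v(d)-Nb+\rho(sg+r-\rho-d+b).$$
Hence $0\le(r-\rho)b\le\rho(sg+r-\rho-d)$, which contradicts $d\ge sg+r$. Lemma
\ref{lem:nonspecial} now applies.

\section{Point conditions}\label{sect:points}

From now on $\Omega_i=\{\Lambda_i\}$ for general subspaces
$\Lambda_i\subset\C^N$ of dimension $r$. Put
$$\chi=d-s(g-1),\qquad x=rn-d .$$
By \eqref{eq:tev},
\begin{equation}\label{eq:chi}
\chi=\frac sr\,x=\frac sN\bigl(rn-s(g-1)\bigr).
\end{equation}

\subsection{The basic inequality}

\begin{Prop}\label{prop:basic}
Suppose that a solution of the Tevelev problem has a main component $f$ of type
$(\rho,t)$, and put $j_i=\delta(f(p_i),\Lambda_i)$. Then for every real number
$\theta$ with $0\le\theta\le(s-r)/N$ we have
\begin{equation}\label{eq:basic}
\rho\chi\le(1+\theta)\rho(N-\rho)
+\sum_{i\colon j_i<\rho}(\rho-j_i)\bigl(j_i-\theta(s-j_i)\bigr).
\end{equation}
\end{Prop}

Let $m$ be the degree of $f$. By \ref{sect:kleiman},
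$$v(d)-N\sum_i j_i+\sum_i j_i^2=\sum_i(r-j_i)(s-j_i)\le\dim Z_m(\rho,t).$$
The right-hand side of \eqref{eq:Z} is increasing in $m$, so by \eqref{eq:tails}
we may replace $m$ there by $d-\sum_i j_i$. Since $sg+r-d=N-\chi$, this gives
\begin{equation}\label{eq:first}
\rho\chi+\frac{s-r}2\,t\le\rho(N-\rho)+\sum_i j_i(\rho-j_i).
\end{equation}

Now consider $f'$. The subspace $f'(p_i)$ has codimension $r-\rho$ in $f(p_i)$, so
it meets $\Lambda_i$ in dimension at least $\rho-j_i$. For $j_i<\rho$ this is a
Schubert condition of codimension $(\rho-j_i)(s-j_i)$ in $G(\rho,N)$. By
\ref{sect:kleiman} and \eqref{eq:Zprime},
\begin{equation}\label{eq:second}
\sum_{i\colon j_i<\rho}(\rho-j_i)(s-j_i)\le\rho(N-\rho)+\frac N2\,t .
\end{equation}

In \eqref{eq:first} the terms with $j_i\ge\rho$ are not positive, and we drop
them. Then we add $\theta$ times \eqref{eq:second}. The terms in $t$ can be
dropped as well, because $t\ge0$ and $\theta N\le s-r$. The result is
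\eqref{eq:basic}.

\subsection{Proof of theorem \ref{thm:tev}}
The hypothesis $N\ge4r-2$ means that $s-r\ge2(r-1)$. Condition \eqref{eq:crit}
reads $x(s-r+1)>rs$.

\subsubsection{Sufficiency}
Suppose that some main component has type $(\rho,t)$, and take
$$\theta=\frac{\rho-1}{s-\rho+1}.$$
The inequality $\theta\le(s-r)/N$ is equivalent to $2(\rho-1)\le s-r$, so it
holds. For $j\le\rho-1$ we have $j\le\theta(s-j)$. Hence the sum in
\eqref{eq:basic} is not positive, and
\begin{equation}\label{eq:chibound}
\chi\le\frac{s(N-\rho)}{s-\rho+1}
=s\Bigl(1+\frac{r-1}{s-\rho+1}\Bigr)\le\frac{s^2}{s-r+1}.
\end{equation}
By \eqref{eq:chi} this says that $x(s-r+1)\le rs$. So under \eqref{eq:crit} no
main component is special, and lemma \ref{lem:nonspecial} applies.

\subsubsection{Necessity}
Assume that $x(s-r+1)\le rs$ and $g(s-r+1)\ge(r-1)^2$. By lemma \ref{lem:tails},
it suffices to find $P\in G$ with
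$$\sum_i\dim(P\cap\Lambda_i)\ge x,$$
for then the constant map to $P$ is the main component of a reducible solution.
There is nothing to prove if $x\le0$, so let $x>0$.

We first check that $x\le n$. By \eqref{eq:chi} we have
$rn=x+sx/r+s(g-1)$. So we must show that $x(r-1-s/r)\le s(g-1)$. This is clear if
$r-1\le s/r$. Otherwise,
$$x\Bigl(r-1-\frac sr\Bigr)\le\frac{s(r^2-r-s)}{s-r+1}
=s\Bigl(\frac{(r-1)^2}{s-r+1}-1\Bigr)\le s(g-1).$$

The condition $P\cap\Lambda_i\ne0$ has the special Schubert class
$\sigma_{s-r+1}$. Fill the $r\times s$ rectangle row by row, adding $s-r+1$ boxes
at a time. Since $s-r+1\le s$, each step adds a horizontal strip, and there is
room for $x$ steps. By Pieri's rule $\sigma_{s-r+1}^{\,x}\ne0$. Hence some $P$
meets each of $\Lambda_1,\dots,\Lambda_x$ non-trivially, as required.

The assumption $g(s-r+1)\ge(r-1)^2$ holds for $g\ge r/2$, because
$s-r+1\ge2r-1$. It holds for $N\ge r^2$, because then $s-r+1\ge(r-1)^2$.

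\subsubsection{The case $N>r^2$}
By \eqref{eq:chi}, $d\le sg$ is equivalent to $x\le r$. This implies that
\eqref{eq:crit} fails. Conversely, if \eqref{eq:crit} fails, then
$$\chi\le\frac{s^2}{s-r+1}=N-1+\frac{(r-1)^2}{s-r+1}<N.$$
So the integer $\chi$ is at most $N-1$. Since $s>r(r-1)$, the integer
$x=r\chi/s\le r+r(r-1)/s$ is at most $r$. This completes the proof of theorem
\ref{thm:tev}.

\subsection{Proof of theorem \ref{thm:square}}
Now $r\le s\le3r$. Taking $j=r$ shows that $c\le r^2$. Minimizing over real $j$
gives
\begin{equation}\label{eq:c}
8c\ge8rs-N^2=2rN+(s-r)(3r-s)\ge2rN .
\end{equation}
In particular $c>0$.

\subsubsection{The upper bound}
Suppose that some main component has type $(\rho,t)$. Take $\theta=(s-r)/N$ in
\eqref{eq:basic}, use \eqref{eq:chi}, and divide by $s/N$. We obtain
$$\rho\bigl(rn-s(g-1)\bigr)\le2\rho(N-\rho)
+\sum_{i\colon j_i<\rho}(\rho-j_i)(2j_i-s+r).$$
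Each term of the sum is at most $\frac\rho r(r^2-c)$. This is clear for a term
which is not positive. For a positive term we have $j=j_i\ge1$ and
$\rho-j\le\frac\rho r(r-j)$, while
$$(r-j)(2j-s+r)=r^2-(rs-Nj+2j^2)\le r^2-c.$$
Therefore, by \eqref{eq:c},
$$cn\le rs(g-1)+2r(N-\rho)<rs(g-1)+8c .$$
So for $n\ge\alpha(g-1)+8$ no main component is special, and (i) follows from
lemma \ref{lem:nonspecial}.

\subsubsection{Double covers of the line}
Let $\pi\colon C\to\P^1$ have degree two, with the points $q_i=\pi(p_i)$
distinct, and assume that $cn\le rs(g-1)$. If $n=0$, any constant map is the main
component of a reducible solution. So let $n\ge1$.

Choose $j$ attaining the minimum $c$. Let $\sigma$ be the class of a ball of
radius $j$ in $G$; it is a Schubert class of codimension $(r-j)(s-j)$. Quantum
products of Schubert classes have non-negative coefficients, and by \cite{FW}
they are never zero. So $\sigma^{*n}$ contains a term $q^e\sigma_\nu$. By the
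grading,
$$Ne\le n(r-j)(s-j).$$

The coefficient of this term is a genus zero invariant with fixed domain. Hence
there is a stable map of degree $e$, with main component defined on $\P^1$, which
meets the balls of radius $j$ around the $\Lambda_i$ over the points $q_i$. Let
$h\colon\P^1\to G$ be that main component, and let $e'\le e$ be its degree. As in
lemma \ref{lem:tails},
$$\sum_i\delta(h(q_i),\Lambda_i)\le e-e'+nj .$$

The map $f=h\circ\pi$ has degree $m=2e'$. It satisfies
$$m+\sum_i\delta(f(p_i),\Lambda_i)\le2e+nj
\le\frac nN\bigl(2(r-j)(s-j)+Nj\bigr)=\frac{n(rs+c)}N\le d,$$
where the last step uses \eqref{eq:tev}. Moreover $m\le2e<d$, because $nj\ge1$.
By lemma \ref{lem:tails}, $f$ is the main component of a reducible solution. This
proves (ii).

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths, J.~Harris,
\emph{Geometry of algebraic curves, Vol.~I}, Springer, 1985.

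\bibitem[Be]{Be} A.~Bertram, \emph{Towards a Schubert calculus for maps from a
Riemann surface to a Grassmannian}, Internat. J. Math. 5 (1994), 811--825.

\bibitem[BDW]{BDW} A.~Bertram, G.~Daskalopoulos, R.~Wentworth, \emph{Gromov
invariants for holomorphic maps from Riemann surfaces to Grassmannians},
J. Amer. Math. Soc. 9 (1996), 529--571.

\bibitem[BGN]{BGN} L.~Brambila-Paz, I.~Grzegorczyk, P.~E.~Newstead,
\emph{Geography of Brill--Noether loci for small slopes}, J. Algebraic Geom. 6
(1997), 645--669.

\bibitem[Bu]{Bu} A.~Buch, \emph{Quantum cohomology of Grassmannians},
Compositio Math. 137 (2003), 227--235.

\bibitem[BP]{BP} A.~Buch, R.~Pandharipande, \emph{Tevelev degrees in
Gromov-Witten theory}, arXiv:2112.14824.

\bibitem[CPS]{CPS} A.~Cela, R.~Pandharipande, J.~Schmitt, \emph{Tevelev degrees
and Hurwitz moduli spaces}, Math. Proc. Cambridge Philos. Soc. 173 (2022).

\bibitem[FL]{FL} G.~Farkas, C.~Lian, \emph{Linear series on general curves with
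prescribed incidence conditions}, J. Inst. Math. Jussieu 22 (2023).

\bibitem[FW]{FW} W.~Fulton, C.~Woodward, \emph{On the quantum product of Schubert
classes}, J. Algebraic Geom. 13 (2004), 641--661.

\bibitem[Kl]{Kl} S.~Kleiman, \emph{The transversality of a general translate},
Compositio Math. 28 (1974), 287--297.

\bibitem[Li]{Li} C.~Lian, \emph{Degenerations of complete collineations and
geometric Tevelev degrees of $\P^r$}, J. Reine Angew. Math. 817 (2024).

\bibitem[LP]{LP} C.~Lian, R.~Pandharipande, \emph{Enumerativity of virtual
Tevelev degrees}, arXiv:2110.05520.

\bibitem[MO]{MO} A.~Marian, D.~Oprea, \emph{Virtual intersections on the Quot
scheme and Vafa--Intriligator formulas}, Duke Math. J. 136 (2007), 81--113.

\bibitem[Ma]{Ma} H.~H.~Martens, \emph{On the varieties of special divisors on a
curve}, J. Reine Angew. Math. 227 (1967), 111--120.

\bibitem[PR]{PR} M.~Popa, M.~Roth, \emph{Stable maps and Quot schemes},
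Invent. Math. 152 (2003), 625--663.

\bibitem[Re]{Re} R.~Re, \emph{Multiplication of sections and Clifford bounds for
stable vector bundles on curves}, Comm. Algebra 26 (1998), 1931--1944.

\bibitem[ST]{ST} B.~Siebert, G.~Tian, \emph{On quantum cohomology rings of Fano
manifolds and a formula of Vafa and Intriligator}, Asian J. Math. 1 (1997),
679--695.

\end{thebibliography}

\end{document}
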